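# Secure integrated sensing and communication beyond degraded channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Günlü, Bloch, Schaefer and Yener determined the secrecy–distortion region of secure integrated sensing and communication (ISAC) with output feedback when one receiver is a physically degraded version of the other. We prove inner and outer bounds for every channel that have the same rate expressions and differ in one side condition. They give the exact region for two families with no ordering of the receivers: an arbitrary channel in parallel with a public link of explicit finite size, and a class of semi-deterministic channels containing all physically degraded ones. We also treat randomized encoders. For binary-input channels whose two output laws have the same support, we show that the previous upper bound on secrecy capacity, when nontrivial, is tight only in the two degraded cases.

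## 1. Model and previous results

We use the model of [1]. Alphabets are finite and logarithms are binary. The states $(S_1,S_2)$ are i.i.d., and the memoryless channel is $P_{Y_1Y_2|XS_1S_2}$. Write

$$Y=(Y_1,S_1),\qquad Z=(Y_2,S_2),\qquad F=(Y_1,Y_2)$$

for Bob's observation, Eve's observation and Alice's feedback. Let $W(y,z|x)$ be the resulting channel. It is *degraded* if $X-Y-Z$ is a Markov chain for every $P_X$, and *reversely degraded* if $X-Z-Y$ is.

Alice has a uniform message $M=(M_1,M_2)$ and sends $X_i=f_i(M,F^{i-1})$. A tuple $(R_1,R_2,D_1,D_2)$ is achievable if, for every $\delta>0$, some code satisfies the following:

- $\frac1n\log|\mathcal M_j|\ge R_j-\delta$ for $j=1,2$;
- Bob decodes $M$ with error probability at most $\delta$;
- $I(M_2;Z^n)\le\delta$;
- Alice estimates $S_j^n$ from $(X^n,F^n)$ with expected per-letter distortion at most $D_j+\delta$.

Let $\mathcal R$ be the closure of the achievable set. This is the region of [1, Definition 1]. The achievability proof in [1] randomizes the encoder, so we also study the region $\mathcal R^*\supseteq\mathcal R$ in which Alice has private randomness. The slice $R_1=0$ of $\mathcal R^*$ is the full-secrecy region.

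The encoder learns about the outputs only through $F$. Hence every code has the following property:

**(P)** Given $(M,X^n,F^n)$, the pairs $(Y_i,Z_i)$ are independent, with laws $W(\cdot\,|X_i,F_i)$.

As in [1], it follows that per-letter estimators are optimal. Their distortion is $\frac1n\sum_i\mathbb E c_j(X_i)$, where

$$c_j(x)=\sum_f W(f|x)\min_{\hat s}\mathbb E[d_j(S_j,\hat s)\mid x,f].$$

Define

$$\mathcal P(D)=\{P_X:\mathbb Ec_j(X)\le D_j,\ j=1,2\},\qquad C(D)=\max_{\mathcal P(D)}I(X;Y),$$

$$K=I(X,F;Y|Z)=H(Y|Z)-H(Y|X,F,Z).$$

For a given $P_X$, let $\mathcal B(\rho,\sigma)$ be the set of tuples with

$$R_1+R_2\le\rho,\qquad R_2\le\sigma,\qquad P_X\in\mathcal P(D).$$

All inclusions below refer to tuples with $R_1,R_2\ge0$. This restriction is imposed after taking closures.

### What was known

The auxiliary variable in the outer bound of [1] is optimally equal to $X$, so that bound reads

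$$\mathcal R^*\subseteq\bigcup_{P_X}\mathcal B\big(I(X;Y),K\big).\tag{1}$$

The inner bound of [1] consists, for $U-V-X-(Y,Z)$, of the tuples with $R_1\le I(U;Y)$ in

$$\mathcal B\big(I(V;Y),\ [I(V;Y|U)-I(V;Z|U)]^++H(Y_1|Z,V)\big).\tag{2}$$

The main theorems of [1] say that (1) is exact for degraded and reversely degraded channels. They extend results of Ahlswede and Cai [2]. The extension to transmitter actions [3] keeps these hypotheses, and the 2026 survey [4] reports exact regions for this model only under degradedness.

In related models:

- Bassi, Piantanida and Shamai [5] give a lower bound for generalized feedback. Their converse treats a channel accompanied by independent sources.
- Czap, Prabhakaran, Fragouli and Diggavi [6] solve the erasure channel with public state feedback.
- Gohari and Kramer [7] give general converses for secret-key rates. Without states, $K=H(Y|Z)$ is an achievable key rate, so a key-rate converse cannot improve it.

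We do not compare with the lower bound stated in [8]. With both its auxiliaries equal to $X$, that expression is positive even when Bob and Eve see the same output of a noisy binary symmetric channel.

## 2. New results

A *system* consists of an input law $P_X$ and finite-valued variables $(Q,V,T)$ such that $Q$ is a function of $V$, $Q$ is a function of $T$, and

$$V-X-(Y,Z),\qquad (V,T)-(X,F)-(Y,Z).$$

Thus $T$ may depend on the feedback. The system is *plain* if $V=(Q,X)$. Put

$$\rho=I(V;Y)-I(T;Z|V,Y),\qquad \sigma=K-I(T;Y|Z)-I(V;Z|Y,T).\tag{3}$$

For a plain system these become

$$\rho=I(X;Y)-I(T;Z|X,Y),\qquad \sigma=H(X,Y_1|Z,T)-H(X|Y,T).\tag{4}$$

The two side conditions are

$$I(T;X,F|Q)\le I(T;Y),\tag{in}$$

$$I(T;Z|Q)\le I(T;Y).\tag{out}$$

**Theorem 1 (all channels).** We have

$$\bigcup_{\text{plain, (in)}}\mathcal B(\rho,\sigma)\ \subseteq\ \mathcal R\ \subseteq\bigcup_{\text{plain, (out)}}\mathcal B(\rho,\sigma).\tag{5}$$

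In both unions it suffices to take $|\mathcal Q|\le|\mathcal X|+3$ and $|\mathcal T|\le|\mathcal Q|(|\mathcal X||\mathcal F|+3)$. Moreover, $\mathcal R^*$ lies in the closure of the union of $\mathcal B(\rho,\sigma)$ over all systems satisfying (out).

By (3), both outer bounds imply (1). The inner bound, applied after a prefix channel, contains (2); see the end of Section 5.

Let $W_L$ be $W$ in parallel with a noiseless public link with $L$ symbols. Its input is $(X,J)$ with $J\in\{1,\dots,L\}$, and its outputs are $(Y_1,J)$ and $(Y_2,J)$. This is again a channel of the model, and it is degraded in either direction only if $W$ is.

**Theorem 2 (any channel with a public link).** For every $W$ and every $L\ge|\mathcal X||\mathcal Y_2|$,

$$\mathcal R(W_L)=\bigcup_{P_X,\,P_{T|XF}}\mathcal B\Big(\log L+I(X;Y)-I(T;Z|X,Y),\ \ H(X,Y_1|Z,T)-H(X|Y,T)\Big).$$

The next result needs no link. Call $W$ *semi-deterministic* if there is a function $G$ of $Z$ such that, for every $P_X$,

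$$H(G|X,Y)=H(G|X,F)=I(X;Z|Y,G)=0.$$

Degraded channels qualify, with $G$ constant. So does every channel in which $Y_2$ is a function of $(X,S_2)$ and $S_2$ is a function of $S_1$, with $G=Y_2$. In that case Bob's channel is arbitrary. Define

$$\Gamma(P_X)=\min\big\{I(Q;Y|Z):\ Q-X-(Y,Z),\ \ I(Q;Y,Z)\ge I(X;Z|Y)\big\}.$$

The choice $Q=X$ is feasible, and Carathéodory's theorem shows that the minimum is attained.

**Theorem 3 (a correction to the bound of [1]).** For every channel,

$$\mathcal R\subseteq\bigcup_{P_X}\mathcal B\big(I(X;Y),\,K-\Gamma(P_X)\big).$$

Equality holds for semi-deterministic channels and for reversely degraded channels.

In both degraded cases $\Gamma=0$, which recovers the main theorems of [1].

**Theorem 4 (randomized encoders).**

**(a)** Suppose the laws $P_{Y|X=x}$ are distinct. Every tuple of $\mathcal R^*$ with $R_1+R_2=C(D)$ lies in the right side of (5). For the channels solved in Theorems 2 and 3, $\mathcal R^*$ and $\mathcal R$ therefore agree at the maximal sum rate.

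**(b)** Suppose $X-F-(S_1,S_2)$ for every $P_X$, as holds for all channels without states. Let $\mathcal U_L$ be the closure of the union of $\mathcal B(\log L+\rho,\sigma)$ over systems for $W$ with $Q$ constant. Then $\mathcal R^*(W_L)\subseteq\mathcal U_L$. Conversely, there are $\epsilon_L\to0$ such that every tuple of $\mathcal U_L$ lies in $\mathcal R^*(W_L)$ once each $R_j$ is replaced by $[R_j-\epsilon_L]^+$.

**(c)** Suppose $X$ is binary and $W(\cdot|0)$ and $W(\cdot|1)$ have the same support. Let $C_s(D)$ be the largest $R_2$ in $\mathcal R^*$ at distortion $D$, and let

$$\overline C(D)=\max_{\mathcal P(D)}\min\{I(X;Y),K\}$$

be the upper bound of [1]. If $0<\overline C(D)<C(D)$, then $C_s(D)=\overline C(D)$ if and only if $W$ is degraded or reversely degraded.

**Sources of the ideas.** Our scheme combines the key chaining of [1, 2] with relay coding. Alice describes the previous block to Bob by compress-and-forward [9]. If she describes only what Eve has already seen, she helps Bob without telling Eve anything new. Semi-deterministic channels are the analogue of Kim's deterministic relay channels [10], and the form of $\sigma$ in (4) is familiar from one-way key agreement [11]. Descriptions of the feedback also appear in [5]; here Bob uses the description to decode the codeword itself. The converse uses the Csiszár sum identity in the manner of the strengthened cutset bound of El Gamal, Gohari and Nair [12].

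## 3. Properties of systems

Since $H(Y|X,F,Z,T)=H(Y|X,F,Z)$, every system satisfies

$$\sigma=I(X,F;Y|Z,T)-I(V;Z|Y,T),\tag{6}$$

$$\sigma=H(Y|T)-H(Z|T)+H(Z|V,Y,T)-H(Y|X,F,Z).\tag{7}$$

Now let the system be plain. The formula for $\rho$ in (4) follows from $Q-X-(Y,Z)$. Since $Y_1$ is part of $Y$ and $Y_2$ is part of $Z$, equation (6) gives

$$\sigma=I(X,Y_1;Y|Z,T)-I(X,Y_1;Z|Y,T)=H(X,Y_1|Z,T)-H(X|Y,T).$$

Also $I(T;X,F|Q)=I(T;Y|Q)+I(T;X,F|Y,Q)$. Hence (in) is equivalent to

$$I(T;X,F|Y,Q)\le I(Q;Y).\tag{8}$$

**Lemma 1.** If $V$ determines $X$, replacing $V$ by $(Q,X)$ decreases neither $\rho$ nor $\sigma$.

*Proof.* We have $I(V;Y)=I(X;Y)$ and $I(V;Z|Y,T)\ge I(X;Z|Y,T)$. Since $I(V;Z|X,Y)=0$, we also have $I(T;Z|V,Y)=I(V,T;Z|X,Y)\ge I(T;Z|X,Y)$. ∎

**Cardinalities.** Fix a plain system and one side condition. In $\rho$, in $\sigma$ and in the slack of the side condition, the terms that depend on $T$ are averages of continuous functions of $P_{XF|T=t}$.

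For each $q$, Carathéodory's theorem preserves $P_{XF|Q=q}$ and these three averages using at most $|\mathcal X||\mathcal F|+3$ values of $t$. A second application, to the law of $Q$, preserves $P_X$, $\rho$, $\sigma$ and the slack using at most $|\mathcal X|+3$ values of $q$. By compactness, both unions in (5) are closed.

## 4. The converse in Theorem 1

Take a code with parameter $\delta$, possibly randomized. Fano's inequality and $I(M;Y^n)\le n\log|\mathcal Y|$ give $H(M|Y^n)\le n\epsilon$, where $\epsilon\to0$ as $\delta\to0$, uniformly in $n$. Put

$$Q_i=Z^{i-1},\qquad V_i=(M,Y^{i-1},Z^{i-1}),\qquad T_i=(Z^{i-1},Y_{i+1}^n).$$

Memorylessness gives $V_i-X_i-(Y_i,Z_i)$. Property (P) gives $(V_i,T_i)-(X_i,F_i)-(Y_i,Z_i)$.

Let $\tau$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Then $Q=(\tau,Q_\tau)$, $V=(\tau,V_\tau)$, $T=(\tau,T_\tau)$ and $(X,Y,Z)=(X_\tau,Y_\tau,Z_\tau)$ form a system. It satisfies $\mathbb Ec_j(X)\le D_j+\delta$.

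**Sum rate.** Two applications of the chain rule give

$$\sum_k I(Z^{k-1};Y_k|M,Y^{k-1})=\sum_{i<k}I(Z_i;Y_k|M,Y^{k-1},Z^{i-1})=\sum_iI(Z_i;Y_{i+1}^n|M,Y^i,Z^{i-1}).$$

The last sum equals $\sum_iI(T_i;Z_i|V_i,Y_i)$. Therefore

$$\log|\mathcal M|-n\epsilon\le\sum_iI(M,Y^{i-1};Y_i)=\sum_i\big[I(V_i;Y_i)-I(T_i;Z_i|V_i,Y_i)\big]\le n\rho.$$

**Side condition.** The Csiszár sum identity [13, Ch. 2] states that

$$\sum_iI(Y_{i+1}^n;Z_i|Z^{i-1})=\sum_iI(Z^{i-1};Y_i|Y_{i+1}^n).\tag{9}$$

The left side equals $nI(T;Z|Q)$, and the right side is at most $nI(T;Y)$. This proves (out).

**Secret rate.** By secrecy, Fano's inequality and (P),

$$\log|\mathcal M_2|-\delta-n\epsilon\le I(M,X^n,F^n;Y^n|Z^n)=H(Y^n|Z^n)-nH(Y|X,F,Z).$$

Write $H(Y^n|Z^n)=H(Y^n)-H(Z^n)+H(Z^n|Y^n)$. Identity (9) gives

$$H(Y^n)-H(Z^n)=n\big[H(Y|T)-H(Z|T)\big].$$

Since $(V_i,Y_i,T_i)$ is equivalent to $(M,Y^n,Z^{i-1})$,

$$H(Z^n|Y^n)\le n\epsilon+H(Z^n|M,Y^n)=n\epsilon+nH(Z|V,Y,T).$$

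By (7), $\log|\mathcal M_2|\le n\sigma+2n\epsilon+\delta$.

Letting $\delta\to0$ proves the bound on $\mathcal R^*$. For a deterministic encoder, $V$ determines $X$. Lemma 1 and closedness then give the right inclusion in (5). ∎

## 5. Achievability in Theorem 1

Fix a plain system satisfying (8) and a tuple in $\mathcal B(\rho,\sigma)$. Zero rates are achieved by a fixed input sequence of suitable type, so assume $\rho>0$. Then $I(X;Y)>0$.

We may assume that (8) is strict. To arrange this, replace $(Q,T)$ by $(X,X)$ with a small probability $\theta$, using an independent coin that is recorded in $Q$ and $T$. This preserves $P_X$, changes $\rho$ and $\sigma$ by $O(\theta)$, and leaves slack at least $\theta I(X;Y)$ in (8).

### Rates

For small $\eta>0$, set

$$r_T=I(T;X,F|Q)+\eta,\qquad r_0=I(T;X,F|Y,Q)+2\eta,$$

$$r_A=I(Q;Y)-r_0-\eta>0,\qquad r_B=[I(X;Y,T|Q)-\eta]^+,\qquad r_\kappa=[R_2-4\eta]^+.$$

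The Markov conditions give $I(T;F|X,Y,Q)=I(T;Z|X,Y)$. By the chain rule,

$$r_A+r_B\ge I(X;Y)-I(T;F|X,Y,Q)-4\eta=\rho-4\eta.\tag{10}$$

In particular, $r_\kappa\le r_A+r_B$. We will also use the identity

$$I(X;Y,T|Q)+H(Y_1,Z|X)-I(T;X,F|Q)-H(Z|T)=\sigma.\tag{11}$$

It follows from (4) on substituting $I(X;Y,T|Q)=H(X|Q)-H(X|Y,T)$ and

$$I(T;X,F|Q)=I(T;X,Y_1,Z|Q)=H(X|Q)+H(Y_1,Z|X)-H(X,Y_1,Z|T).$$

### Typicality facts

We use robust typicality [13, Ch. 2] with nested tolerances, small enough that the following hold with some $\zeta<\eta/4$.

1. An i.i.d. tuple is typical except with exponentially small probability. The same holds, at a larger tolerance, for a typical tuple extended through the correct memoryless channel. The exponential rate follows from Hoeffding's inequality.
2. A sequence drawn from $\prod_iP_{U|Q}(\cdot|q_i)$ is jointly typical with a given $(q^n,u'^n)$ with probability at most $2^{-n(I(U;U'|Q)-\zeta)}$. If $(q^n,u'^n)$ is typical at a smaller tolerance, this probability is at least $2^{-n(I(U;U'|Q)+\zeta)}$ for large $n$.
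3. At most $2^{n(H(U|U')+\zeta)}$ sequences are jointly typical with a given $u'^n$. Each has probability at most $2^{-n(H(U|U')-\zeta)}$ under $\prod_iP_{U|U'}(\cdot|u'_i)$.

### The code

An index of rate $r$ is a string of $nr$ bits; we ignore rounding. There are $N+1$ blocks of length $n$, with $N$ fixed. Independently for each block, generate:

- words $q^n(c)$, i.i.d. from $P_Q$, where $c=(A,j)$ has components of rates $r_A$ and $r_0$;
- for each $c$, words $x^n(c,B)$ from $P_{X|Q}$, where $B$ has rate $r_B$;
- for each $c$, words $t^n(c,\ell)$ from $P_{T|Q}$, where $\ell$ has rate $r_T$;
- a uniformly random map from indices $\ell$ to bins of rate $r_0$;
- a uniformly random map $h_b$ from pairs $(B,y_1^n)$ to keys of rate $r_\kappa$.

Let $\Theta$ denote all of these choices.

In block $1$, the pair $(A_1,B_1)$ is a piece of $M_1$, and $j_0$ is fixed. In blocks $b=2,\dots,N$, the bit string $(A_b,B_b)$ is the concatenation

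$$(M_{1,b},\ M_{2,b}\oplus\kappa_{b-1}),$$

where $M_{1,b}$ and $M_{2,b}$ are fresh message pieces of rates $r_A+r_B-r_\kappa$ and $r_\kappa$. In block $N+1$, the pair is fixed.

In block $b$, Alice sets $c_b=(A_b,j_{b-1})$ and sends $x^n(c_b,B_b)$. She then picks the first $\ell_b$ for which $t^n(c_b,\ell_b)$ is jointly typical with $(q^n,x^n,F^n)$, using a default index if there is none. She lets $j_b$ be the bin of $\ell_b$ and computes $\kappa_b=h_b(B_b,Y_1^n)$.

Because the messages are uniform, $(A_b,B_b)$ is uniform and independent of $\Theta$ and of all earlier blocks for every $b\le N$.

### Reliability

By facts 1 and 2 and the choice of $r_T$, a suitable $\ell_b$ exists except with exponentially small probability. Given the codebook, the indices and $F^n$, the outputs $(Y^n,Z^n)$ have law $\prod_iW(\cdot|x_i,F_i)$. So by fact 1 the whole tuple $(q^n,x^n,t^n,Y^n,Z^n)$ is typical except with exponentially small probability.

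Bob decodes by joint typicality in three steps. In each, the probability of a wrong candidate is exponentially small.

1. He decodes every $c_b$ from the output of block $b$. This succeeds because $r_A+r_0=I(Q;Y)-\eta$. He now knows $j_1,\dots,j_N$.
2. He finds $\ell_b$ in bin $j_b$. Given $q^n$, the output $Y^n$ is independent of the $t$-codebook. Hence the expected number of words typical with $Y^n$ is at most $2^{n(r_T-I(T;Y|Q)+\zeta)}=2^{n(r_0-\eta+\zeta)}$. The bin map is independent of these words, of $Y^n$ and of $\ell_b$, so each wrong word lies in bin $j_b$ with probability $2^{-nr_0}$.
3. He decodes $B_b$ from $(q^n,Y^n,t^n)$. Given $q^n$, each wrong $x$-word is independent of $(Y^n,t^n)$, so fact 2 and the choice of $r_B$ apply. If $r_B=0$, there is nothing to decode.

Bob then computes all the keys and recovers both messages.

### Secrecy of one key

Assume $r_\kappa>0$, since otherwise there is nothing to hide. Give Eve the enlarged observation $O_b=(A_b,\ell_b,Z^n)$ in block $b$. Let $P$ be the joint law with uniform messages. We claim that, for $b\le N$,

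$$\big\|P_{\Theta O^b\kappa_b}-P_{\Theta O^b}\times\mathrm{Unif}\big\|_1\le\epsilon_n,\tag{12}$$

where $\epsilon_n$ is exponentially small.

Condition on $O^{b-1}$ and on all of $\Theta$ except $h_b$. This fixes $j_{b-1}$. The map $h_b$ is independent of $g=(B_b,Y_1^n)$ and $O_b$. Let $\mu(g,o)$ be their joint law, restricted to the event that $(x^n,t^n,Y_1^n,Z^n)$ is typical. By fact 3,

$$\max\mu\le2^{-n(r_A+r_B+H(Y_1,Z|X)-\zeta)},$$

and at most $N_O=2^{n(r_A+r_T+H(Z|T)+\zeta)}$ values of $o$ have positive mass.

Put $k=2^{nr_\kappa}$. Cauchy–Schwarz and the independence of the values $h_b(g)$ give the usual leftover-hash estimate

$$\mathbb E\sum_{\kappa,o}\Big|\sum_g\mu(g,o)\big(\mathbf 1\{h_b(g)=\kappa\}-\tfrac1k\big)\Big|\le\Big(kN_O\sum_{g,o}\mu(g,o)^2\Big)^{1/2}\le(kN_O\max\mu)^{1/2}.$$

By (11) and $r_\kappa\le\sigma-4\eta$,

$$kN_O\max\mu\le2^{n(r_\kappa-\sigma+2\eta+2\zeta)}\le2^{-n\eta}.$$

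The atypical event adds at most twice its probability. Averaging over the conditioning proves (12).

### Secrecy of the message

Let $P^m$ be the law given $M_2=m$. We show by induction that

$$\big\|P^m_{\Theta O^b\kappa_b}-P_{\Theta O^b}\times\mathrm{Unif}\big\|_1\le b\epsilon_n.$$

Block 1 does not involve $M_2$, so the case $b=1$ is (12).

Under $P^m$, the triple $(\Theta,O^b,\kappa_b)$ is obtained from $(\Theta,O^{b-1},\kappa_{b-1})$ by a Markov kernel. Apply this kernel to $P_{\Theta O^{b-1}}\times\mathrm{Unif}$. Then $(A_b,B_b)$ is uniform and independent of $(\Theta,O^{b-1})$, so the result is exactly $P_{\Theta O^b\kappa_b}$. Kernels do not increase $\ell_1$ distance, so (12) completes the induction.

Given $(\Theta,O^N)$, Eve's output in the last block is independent of $M_2$. Thus the joint law of $M_2$ and her entire output is, on average over $\Theta$, within $N\epsilon_n$ of the product of its marginals.

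Fix a value of $\Theta$ for which this distance, the error probability and the probability of an atypical input block are all exponentially small. The resulting encoder is deterministic. The alphabets have size $2^{O(n)}$, so the continuity bound for entropy gives $I(M_2;Z^{n(N+1)})\to0$. Typicality of the inputs gives the distortions.

Finally, let $n\to\infty$, then $N\to\infty$, and then let $\eta$, the tolerances and $\theta$ tend to zero. By (10), the rates approach at least $(R_1,R_2)$. ∎

**Prefixing.** A randomized encoder can generate $X$ memorylessly from $V$ and use this scheme on the channel $V\to(Y,Z)$. Alice still knows $X$, so the distortions remain $\mathbb Ec_j(X)$. The choice $T=Q=U$ gives $\rho=I(V;Y)$ and

$$\sigma=I(V;Y|U)-I(V;Z|U)+H(Y_1|Z,V).$$

The choice $T=Q=V$ gives the same $\rho$ and $\sigma=H(Y_1|Z,V)$. Together these contain (2).

## 6. The exact regions

### Proof of Theorem 2

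*Converse.* Take any system for $W_L$, with values $\rho_L,\sigma_L$. Put $V'=(V,J)$ and $T'=(T,J)$. The law of $(Y,Z)$ given $(X,J)$ depends only on $X$. So $(V',T')$, with $Q$ constant, is a system for $W$. Call its values $\rho',\sigma'$. By (3) and (6),

$$\begin{aligned}\rho_L&=I(V;Y,J)-I(T;Z|V,J,Y)\le\log L+\rho',\\ \sigma_L&=I(X,F;Y|Z,J,T)-I(V;Z|Y,J,T)=\sigma'.\end{aligned}\tag{13}$$

If the original system is plain, $V'$ determines $X$. Lemma 1 and (4) then show that the right side of (5) lies in the stated region.

*Achievability.* Given $P_X$ and $P_{T|XF}$, take $J$ uniform and independent of the rest. Use $Q=J$, and use $(T,J)$ in place of $T$. This gives the stated rates. Condition (8) becomes $I(T;X,F|Y)\le\log L$, which holds because

$$I(T;X,F|Y)\le H(X,Y_2)\le\log L.\qquad∎$$

### A penalty lemma

**Lemma 2.** For every system satisfying (out), there is a $Q'$ with $Q'-X-(Y,Z)$ such that

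$$I(Q';Y,Z)\ge I(V;Z|Y),\qquad \sigma\le K-I(Q';Y|Z).$$

*Proof.* Let $\Delta=K-\sigma=I(T;Y|Z)+I(V;Z|Y,T)$. Since $T$ determines $Q$, we have $\Delta\ge I(Q;Y|Z)$. If $I(Q;Y,Z)\ge I(V;Z|Y)$, take $Q'=Q$.

Otherwise, use (out) in the form $I(T;Z)\le I(Q;Z)+I(T;Y)$. It gives

$$I(T;Y|Z)=I(T;Z|Y)+I(T;Y)-I(T;Z)\ge I(T;Z|Y)-I(Q;Z).$$

Hence

$$\Delta\ge I(V,T;Z|Y)-I(Q;Z)\ge I(V;Z|Y)-I(Q;Z).$$

Let $Q'$ consist of $Q$ and an independently erased copy of $V$. Since $I(V;Y,Z)\ge I(V;Z|Y)$, some erasure probability gives $I(Q';Y,Z)=I(V;Z|Y)$. Then

$$I(Q';Y|Z)=I(V;Z|Y)-I(Q';Z)\le I(V;Z|Y)-I(Q;Z)\le\Delta.\qquad∎$$

### Proof of Theorem 3

For a plain system satisfying (out), Lemma 2 gives $\sigma\le K-\Gamma$. Also $\rho\le I(X;Y)$. So the right side of (5) lies in the stated region.

For a reversely degraded channel, $Q=T=X$ satisfies (8) and gives $(\rho,\sigma)=(I(X;Y),K)$.

For a semi-deterministic channel, let $Q$ attain $\Gamma$ and put $T=(Q,G)$. This defines a plain system because $G$ is a function of $(X,F)$. Its three penalty terms are as follows.

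- Since $G$ is a function of $(X,Y)$, $I(T;Z|X,Y)=0$.
- Since $G$ is a function of $Z$, $I(T;Y|Z)=I(Q;Y|Z)=\Gamma$.
- Finally, $I(X;Z|Y,T)\le I(Q,X;Z|Y,G)=I(X;Z|Y,G)=0$.

Thus $\rho=I(X;Y)$ and $\sigma=K-\Gamma$. Condition (8) holds because

$$I(T;X,F|Y,Q)=H(G|Y,Q)=I(X;G|Y,Q)\le I(X;Z|Y,Q)=I(X;Z|Y)-I(Q;Z|Y)\le I(Q;Y).$$

The last step is the constraint in the definition of $\Gamma$. ∎

## 7. Proof of Theorem 4

**(a)** By Theorem 1, the tuple is a limit of tuples in $\mathcal B(\rho,\sigma)$ for systems satisfying (out). Pass to a subsequence along which $P_X$ converges. The limit lies in $\mathcal P(D)$, so

$$\limsup I(X;Y)\le C(D)\le\liminf I(V;Y).$$

Hence $I(X;Y|V)\to0$.

Because the laws $P_{Y|X=x}$ are distinct, $I(X;Y)$ vanishes only when $P_X$ is a point mass. By compactness, for every $\epsilon>0$ there is a $\lambda$ such that $H(X)\le\epsilon+\lambda I(X;Y)$ for all $P_X$. Applying this conditionally on $V$ gives $H(X|V)\to0$.

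Replacing $V$ by $(V,X)$ preserves (out), and by (3) it lowers each of $\rho,\sigma$ by at most $H(X|V)$. Lemma 1 and closedness place the tuple in the right side of (5). For the channels solved in Theorems 2 and 3, Section 6 shows that this set equals $\mathcal R$.

**(b)** The inclusion follows from Theorem 1 and (13).

For achievability, the hypothesis implies $(V,T,X)-F-(Y,Z)$ in every system. Hence $K=I(F;Y|Z)=I(V,F;Y|Z)$. A system with $Q$ constant is therefore a plain system for the prefixed channel $V\to(Y,Z)$, with the same $\rho$ and $\sigma$. By Theorem 2, $\mathcal B(\log L+\rho,\sigma)$ is achievable whenever $L\ge|\mathcal V||\mathcal Y_2|$.

It remains to bound $|\mathcal V|$ at a small cost. Given $\epsilon>0$, partition the input simplex into finitely many convex cells on which $P_X\mapsto H(Y,Z)$ varies by at most $\epsilon$. Replace $V$ by the cell containing $P_{X|V}$. By (3), $\sigma$ does not decrease. Since

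$$\rho=H(Y)-H(Y,Z|V)+H(Z|V,Y,T),$$

$\rho$ decreases by at most $\epsilon$. The number of cells depends only on $W$ and $\epsilon$, which proves the claim.

**(c)** The "if" direction follows from Theorem 3 and (1). Suppose now that $W$ is degraded in neither direction. Write $W_x=W(\cdot|x)$ and $p_s=(1-s)W_0+sW_1$. The supports agree, so the output entropies are smooth in $s\in[0,1]$. Direct differentiation gives

$$\frac{d^2}{ds^2}H(Y|Z)=-(\log e)\sum_{y,z}p_s(y,z)\big(\partial_s\ln p_s(y|z)\big)^2,$$

$$\partial_sp_s(y|z)=\frac{W_1(y,z)W_0(z)-W_0(y,z)W_1(z)}{p_s(z)^2}.$$

The numerators do not depend on $s$, and they all vanish only if $W$ is reversely degraded. So the second derivative is negative throughout $[0,1]$.

By compactness, $H(Y|Z)-\alpha H(Y,Z)$ is concave in $s$ for some $\alpha>0$. Jensen's inequality gives

$$I(Q';Y|Z)\ge\alpha I(Q';Y,Z)$$

for every input law and every $Q'-X-(Y,Z)$. Exchanging $Y$ and $Z$ gives a $\beta>0$ with $I(V;Z|Y)\ge\beta I(V;Y,Z)\ge\beta I(V;Y)$.

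Lemma 2 now yields $\sigma\le K-\alpha\beta I(V;Y)$. Thus every tuple of $\mathcal R^*$ satisfies, for some $P_X\in\mathcal P(D)$,

$$R_1+R_2\le I(X;Y),\qquad R_2+\alpha\beta(R_1+R_2)\le K.$$

If $C_s(D)=\overline C(D)>0$, some $P_X\in\mathcal P(D)$ therefore has $I(X;Y)\ge\overline C(D)$ and $K>\overline C(D)$. Move $P_X$ slightly toward a law attaining $C(D)>\overline C(D)$. Concavity of $I(X;Y)$ and continuity of $K$ make both quantities exceed $\overline C(D)$. This contradicts the definition of $\overline C(D)$. ∎

## 8. Both earlier bounds are strictly loose

In both examples $X$ is binary. Sending $1$ reveals the state to Alice and sending $0$ reveals nothing, so the Hamming distortion is proportional to $P_X(0)$.

### Example 1: on–off fading

Let $S_1=S_2=(E_1,E_2)\in\{0,1\}^2$ have any law, and let $Y_j=E_jX$. Put

$$p=\Pr(E_1=1)>0,\qquad q=\Pr(E_2=1),\qquad u=\Pr(E_1=1\text{ or }E_2=1).$$

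Then the whole region $\mathcal R^*$ is given by

$$R_1+R_2\le pH(X),\qquad R_2+\frac{(u-p)(u-q)}{pu}(R_1+R_2)\le(u-q)H(X),\qquad P_X\in\mathcal P(D).$$

*Converse.* For any $U-X-(Y,Z)$, the quantities $I(U;Y)$, $I(U;Z)$ and $I(U;Y,Z)$ equal $p$, $q$ and $u$ times $I(U;X)$, respectively. Also $K=(u-q)H(X)$. Lemma 2 gives

$$K-\sigma\ge\frac{u-q}{u}I(V;Z|Y)=\frac{(u-q)(u-p)}{up}I(V;Y).$$

*Achievability.* Use prefixing, with an independent mode variable recorded in $Q$, $V$ and $T$. For $\nu\in[0,1]$:

- with probability $1-\nu$, take $Q,V,T$ constant;
- with probability $\nu p/u$, take $V=X$, $T=Y_2$ and $Q$ constant;
- with probability $\nu(u-p)/u$, take $Q=V=T=X$.

For the prefixed channel, both sides of (8) equal $\nu p(u-p)H(X)/u$. The rates are $\rho=\nu pH(X)$ and $\sigma=(u-q)(1-\nu(u-p)/u)H(X)$. Varying $\nu$ gives the region. ∎

For independent gains, uniform input and $R_1=0$, this agrees with the erasure formula of [6].

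### Example 2: a noisy legitimate receiver

Let $S_1=S_2=E\sim\mathrm{Bern}(q)$ and $Y_2=EX$. Let $Y_1$ be the output of an independent binary symmetric channel of capacity $C\in(0,1)$. Suppose $D$ permits the uniform input. At sum rate $C$, the largest secret rate, with or without private randomness, is

$$\min\Big\{C,\ 1-\frac{qC}{q+C-qC}\Big\}.$$

*Proof.* Sum rate $C$ forces the uniform input. By Theorems 3 and 4(a), the answer is $\min\{C,K-\Gamma\}$. Here $K=1-qC$, and $\Gamma$ is the minimum of $(1-q)I(Q;Y_1)$ subject to

$$qI(Q;X)+(1-q)I(Q;Y_1)\ge q(1-C).$$

Mrs. Gerber's lemma [13, Ch. 2] says that the output entropy of a binary symmetric channel is a convex function of its input entropy. Bounding this function by its chord gives $I(Q;Y_1)\ge C\,I(Q;X)$, with equality when $Q$ is an erased copy of $X$. Hence

$$\Gamma=\frac{q(1-q)C(1-C)}{q+C-qC},$$

and the formula follows. ∎

### Comparison

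Take Example 1 with independent fair gains and a distortion level permitting the uniform input. Bound (2) gives the secrecy rate $\max_{v}\min\{v/2,(1-v)/4\}=1/6$, where $v=I(V;X)$.

In Example 2, take $q=C=3/4$. Sum rate $C$ forces $V$ in (2) to determine $X$. The chord bound gives $I(X;Y|U)\le C\,H(X|U)=I(X;Z|U)$, so (2) yields only $H(Y_1|X)=1/4$.

| Secret rate (bits per use) | Inner bound of [1] | Exact value | Outer bound of [1] |
|---|---|---|---|
| Example 1, full secrecy | $1/6$ | $3/14$ | $1/4$ |
| Example 2, sum rate $3/4$ | $1/4$ | $2/5$ | $7/16$ |

## 9. What remains open

We do not determine $\mathcal R$ for an arbitrary channel without a public link. The remaining gap is the difference between (in) and (out), namely the term $I(T;X,F|Z,Q)$. For randomized encoders below the maximal sum rate, our new matching results are Example 1 and the large-link limit in Theorem 4(b).
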